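\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{krule}{Reduction Rule}

\newcommand{\ECS}{\textsc{ECS}}
\newcommand{\SECS}{\textsc{Subset-ECS}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{Parameterization of Edge Connected Subgraph\\ with Unbounded Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of {\sc Edge Connected Subgraph} consists of an integer $\lambda$ and a $\lambda$-edge-connected undirected graph with $n$ vertices and $m$ edges. One seeks a $\lambda$-edge-connected spanning subgraph with as few edges as possible. This basic network design problem is NP-hard already for $\lambda=2$. Its parameterization below $m$ asks whether $k$ edges can be deleted, and is known to be solvable in time $(\lambda k)^{O(k)}(n+m)^{O(1)}$. Thus it was known to be fixed-parameter tractable when $\lambda$ is fixed or belongs to the parameter.

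We show that it is fixed-parameter tractable with parameter $k$ alone. Our algorithm is deterministic and runs in time $2^{O(k\log k)}(n+m)^{O(1)}$, where the hidden constants do not depend on $\lambda$. The bound also holds when an arbitrary set of edges is declared undeletable. Consequently, for any graph, any $\lambda$ and any set $L$ of links, we can decide in the same time whether $|L|-k$ of the links suffice to make the graph $\lambda$-edge-connected.
\end{abstract}

\section{Introduction}

A graph is \emph{$\lambda$-edge-connected} if it remains connected whenever fewer than $\lambda$ edges are removed. In {\sc Edge Connected Subgraph} (\ECS) we are given a positive integer $\lambda$ and a $\lambda$-edge-connected undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges.\footnote{Terminology on graphs and cuts is collected in Section~\ref{sec:prelim}.} The task is to find a $\lambda$-edge-connected spanning subgraph of $G$ with the least number of edges. We stress that $\lambda$ is part of the input.

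\ECS{} is the uniform case of survivable network design, where one looks for a cheap network that tolerates a prescribed number of link failures. For $\lambda=2$ it contains {\sc Hamiltonian Cycle}, so it is NP-hard. It admits a 2-approximation algorithm \cite{KV}.

Basavaraju, Misra, Ramanujan and Saurabh \cite{BMRS} discussed three parameterizations, each with parameter $k$:
\begin{description}
\item[\ECS($k$):] Can we keep at most $k$ edges?
\item[\ECS($\lambda n/2+k$):] Can we keep at most $\lambda n/2+k$ edges?
\item[\ECS($m-k$):] Can we keep at most $m-k$ edges?
\end{description}
Since at least $\lambda n/2$ edges must be kept, the first is trivially fixed-parameter tractable. The second is NP-hard for $k=0$ and $\lambda=2$. This leaves \ECS($m-k$).

It is shown in \cite{BMRS} (see also Bang-Jensen {\em et al.} \cite{SODA}) that in polynomial time one can either solve \ECS($m-k$) or restrict the deletions to $7\lambda k^3$ candidate edges. These papers also treat weights and digraphs. The running time $2^{O(k\log k)}n^{O(1)}$ stated there regards $\lambda$ as a constant. In terms of both numbers it is $(\lambda k)^{O(k)}n^{O(1)}$, which for large $\lambda$ is no better than trying all sets of $k$ edges. The known algorithms for vertex-connectivity \cite{BKMS,GRRW} likewise need $\lambda$ to be fixed or part of the parameter.

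More is known about adding edges. Marx and V\'egh \cite{MV} proved that raising the edge-connectivity from $\lambda-1$ to $\lambda$ with $k$ links from a given set $L$ is fixed-parameter tractable. Basavaraju {\em et al.} \cite{BFG} obtained the same conclusion for $|L|-k$ links, again starting from a $(\lambda-1)$-edge-connected graph. Recently, Korhonen and Thorup \cite{KT} gave a $2^{O(k\log k)}n^{O(1)}$ algorithm for $k$ links, an arbitrary graph and an arbitrary $\lambda$. To our knowledge, it has remained open whether the dependence on $\lambda$ can also be removed for deletion, that is, whether \ECS($m-k$) is fixed-parameter tractable.

In this paper we answer this question by solving \ECS($m-k$) in time $2^{O(k\log k)}(n+m)^{O(1)}$. We do so for the more general problem \SECS($m-k$), in which some edges may not be deleted. This covers augmentation with $|L|-k$ links, with no assumption on the starting graph.

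Our method has features in common with the kernels of Crowston, Gutin, Jones, Muciaccia and Yeo \cite{CGJMY} for {\sc Test Cover} with bounded test sizes. They color edges black if they must be kept and green if they can be removed. A greedily chosen family either solves their problem or forces a laminar structure on what remains. They then mark a few edges of each kind and replace the others by exchange arguments. They also count the classes induced by a family of tests, as in Bondy's theorem \cite{Bondy}. We borrow their coloring, and we count classes with cuts in the role of tests. Each step of our search either deletes a marked edge or finds a cut that increases the number of classes meeting the solution.

The dichotomy in Section~\ref{sec:cover}, between many simultaneously deletable edges and a cycle-like piece containing an irrelevant edge, is due to \cite{BMRS}. What is new in that section is that we bound the number of cuts rather than edges, which avoids the factor $\lambda$. A single cut can still contain about $\lambda$ candidates, and choosing among them is the main difficulty.

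Section~\ref{sec:prelim} contains notation and some lemmas on cuts. In Section~\ref{sec:cover} we cover the green edges by $O(k^2)$ cuts, and in Section~\ref{sec:fpt} we give the algorithm. Section~\ref{sec:d} lists what remains open.

{\bf Parameterized complexity.} A problem whose instances $I$ come with a parameter $k$ is \emph{fixed-parameter tractable} if it can be solved in time $f(k)|I|^{O(1)}$ for a computable function $f$. A \emph{polynomial kernel} is a polynomial-time reduction to an equivalent instance of size $k^{O(1)}$. We refer to \cite{book} for background.

\section{Terminology, notation and preliminaries}\label{sec:prelim}

Graphs are undirected, have at least two vertices, and may have parallel edges. For disjoint $X,Y\subseteq V$, let $d_G(X,Y)$ be the number of edges between $X$ and $Y$, and let $d_G(X)=d_G(X,V\setminus X)$. We omit $G$ when it is clear. An edge \emph{leaves} $X$ if exactly one of its ends is in $X$, and lies \emph{inside} $X$ if both are. The set of ends of the edges in $F$ is denoted by $V(F)$.

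A \emph{cut} is a nonempty proper subset of $V$. In a $\lambda$-edge-connected graph, a cut $X$ is \emph{tight} if $d(X)=\lambda$ and \emph{small} if $d(X)<\lambda+k$. Deleting an edge preserves $\lambda$-edge-connectivity if and only if the edge leaves no tight cut.

Two sets are \emph{nested} if one contains the other. Cuts $X$ and $Y$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are all nonempty. A family is \emph{laminar} if any two members are nested or disjoint, and \emph{cross-free} if no two members cross. A laminar family of nonempty subsets of a $t$-element set has at most $2t$ members.

A cut \emph{separates} two vertices if it contains exactly one of them. The \emph{classes induced by} a family $\cZ$ of cuts are the maximal vertex sets in which no two vertices are separated by a member of $\cZ$. A cross-free family $\cZ$ induces at most $|\cZ|+1$ classes.

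We use three standard relations, each of which can be checked edge by edge:
\begin{align}
d(X)+d(Y)&=d(X\cap Y)+d(X\cup Y)+2d(X\setminus Y,Y\setminus X),\label{eq:sub}\\
d(X)+d(Y)&=d(X\setminus Y)+d(Y\setminus X)+2d(X\cap Y,V\setminus(X\cup Y)),\label{eq:pos}\\
d(X)+d(Y)+d(W)&\ge d(X\cap Y\cap W)+d(X\setminus(Y\cup W))\nonumber\\
&\qquad+d(Y\setminus(X\cup W))+d(W\setminus(X\cup Y)).\label{eq:three}
\end{align}

In the following lemmas the graph is $\lambda$-edge-connected. The first is a standard uncrossing argument; compare \cite{WGMV}.

\begin{lemma}\label{lem:laminar}
In polynomial time we can assign, to every edge $e$ that leaves a tight cut, a tight cut $X_e$ left by $e$, so that the cuts $X_e$ form a laminar family.
\end{lemma}
\begin{proof}
Fix a vertex $r$, and let $X_e$ be a tight cut of least size that avoids $r$ and is left by $e$. It can be found with at most two maximum flow computations. Suppose that $X_e$ and $X_g$ are neither nested nor disjoint. Both avoid $r$, so they cross. By (\ref{eq:sub}) and (\ref{eq:pos}), $X_e\cap X_g$ and $X_e\setminus X_g$ are tight. The edge $e$ leaves one of them, contrary to the choice of $X_e$.
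\end{proof}

\begin{lemma}\label{lem:nested}
Let $X$ and $Y$ be small cuts. If at least $k$ edges join $X\cap Y$ to $V\setminus(X\cup Y)$, then $X$ and $Y$ are nested.
\end{lemma}
\begin{proof}
Otherwise $X\setminus Y$ and $Y\setminus X$ are cuts, and (\ref{eq:pos}) gives $d(X)+d(Y)\ge 2\lambda+2k$.
\end{proof}

\begin{lemma}\label{lem:inside}
If a cut $Y$ meets both $Z$ and $V\setminus Z$, then at least $\lambda-d(Y)/2$ edges leave $Z$ and lie inside $Y$.
\end{lemma}
\begin{proof}
We have $2\lambda\le d(Y\cap Z)+d(Y\setminus Z)=d(Y)+2d(Y\cap Z,Y\setminus Z)$.
\end{proof}

\begin{lemma}\label{lem:crossing}
Let $X_1\subseteq\dots\subseteq X_t$ be tight cuts that cross a small cut $Z$. Then fewer than $k$ of the edges leaving $Z$ leave some $X_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inside}, at least $\lambda/2$ edges leaving $Z$ lie inside $X_1$, and at least $\lambda/2$ others lie inside $V\setminus X_t$. None of these edges leaves any $X_i$, and $d(Z)<\lambda+k$.
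\end{proof}

\begin{lemma}\label{lem:five}
Let $\lambda\ge 9k$ and let $Z,Y_1,\dots,Y_5$ be small cuts such that every $Y_i$ meets both $Z$ and $V\setminus Z$. Then some $Y_i$ is contained in the union of the other four.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:inside}, more than $(\lambda-k)/2$ edges leaving $Z$ lie inside each $Y_i$. Since $5(\lambda-k)/2\ge 2(\lambda+k)>2d(Z)$, some edge lies inside three of the $Y_i$. Apply (\ref{eq:three}) to these three. All four sets on the right-hand side are cuts, so $3(\lambda+k)>4\lambda$. This contradicts $\lambda\ge 9k$.
\end{proof}

We also need the following result of Nagamochi, Nishimura and Ibaraki.

\begin{lemma}[\cite{NNI}]\label{lem:list}
For every constant $\alpha\ge1$, all cuts $X$ of a connected graph for which $d(X)$ is less than $\alpha$ times the edge-connectivity can be listed in deterministic polynomial time.
\end{lemma}

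In particular, the small cuts can be listed in polynomial time when $\lambda\ge k$.

\section{Few cuts for \SECS($m-k$)}\label{sec:cover}

In \SECS($m-k$), each edge of the $\lambda$-edge-connected graph $G$ is colored \emph{black} or \emph{green}. A \emph{deletion set} is a set $F$ of green edges such that $G-F$ is $\lambda$-edge-connected. The question is whether there is a deletion set of size $k$, which we call a \emph{solution}. Subsets of deletion sets are deletion sets, so \ECS($m-k$) is the case in which all edges are green. We assume that $k\ge1$.

In this section we show that $O(k^2)$ cuts account for all but fewer than $k$ of the green edges that need to be considered. Our first rule does not change the deletion sets.

\begin{krule}\label{rule:black}
If a green edge leaves a tight cut of $G$, color it black.
\end{krule}

Apply Rule~\ref{rule:black} exhaustively and greedily construct a maximal deletion set $F_0$. If $|F_0|\ge k$, we have a solution. So assume that $|F_0|<k$, and let $H=G-F_0$ and $U=V(F_0)$. By Rule~\ref{rule:black},
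\begin{equation}\label{eq:local}
d_H(X)=d_G(X)\ge\lambda+1\quad\text{if $X\cap U=\emptyset$ and a green edge leaves $X$.}
\end{equation}

Since $F_0$ is maximal, every green edge $e\notin F_0$ leaves a tight cut of $H$. Let $\cL$ be the laminar family of the cuts $X_e$ that Lemma~\ref{lem:laminar}, applied to $H$, assigns to these edges. Every member of $\cL$ is small in $G$. By Rule~\ref{rule:black} it is left by an edge of $F_0$, so it meets $U$.

Partition $\cL$ by putting two members in the same part if they have the same intersection with $U$. These intersections form a laminar family of nonempty sets, so there are at most $2|U|<4k$ parts. Any two members of a part intersect and hence are nested. We call the parts \emph{chains}.

\begin{krule}\label{rule:ring}
Let $A\subsetneq A'$ be members of the same chain and let $R=A'\setminus A$. If $d_G(R)=\lambda+1$, a green edge $e'$ lies inside $R$, and a green edge $e$ leaves $R$, then color $e$ black.
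\end{krule}

\begin{lemma}\label{lem:ring}
An application of Rule~\ref{rule:ring} produces an equivalent instance.
\end{lemma}
\begin{proof}
Note that $R\cap U=\emptyset$. We first show that a deletion set contains at most one edge with an end in $R$.

Let $\mathcal{A}$ consist of the members $B$ of the chain with $A\subseteq B\subseteq A'$. For $B\subsetneq B'$ in $\mathcal{A}$, (\ref{eq:pos}) gives
\[ d_H(B'\setminus B)=2\lambda-2d_H(B,V\setminus B'). \]
Hence the set $\Lambda$ of edges of $H$ between $A$ and $V\setminus A'$ has size $(\lambda-1)/2$. All these edges join $B$ to $V\setminus B'$. No other edge of $H$ does so, because $d_H(B'\setminus B)\ge\lambda$. Therefore $d_G(B'\setminus B)=\lambda+1$, and every edge of $H$ outside $\Lambda$ that leaves $B$ or $B'$ also leaves $B'\setminus B$.

Let $g$ be a green edge with an end in $R$, so that $g\notin F_0\cup\Lambda$. We claim that $g$ leaves a member of $\mathcal{A}$. If it leaves neither $A$ nor $A'$, then it lies inside $R$. In that case $X_g$ meets $A'$ without containing it, so $X_g\subseteq A'$. As $X_g$ meets $U$, it meets $A$, and it is not contained in $A$. Thus $A\subseteq X_g$, and so $X_g\in\mathcal{A}$.

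Given two green edges with an end in $R$, we can therefore choose $B\subsetneq B'$ in $\mathcal{A}$ such that each of the two edges leaves $B$ or $B'$. Both then leave $B'\setminus B$, so no deletion set contains both.

Now let $F$ be a solution containing $e$, and let $G'=G-(F\setminus\{e\})$. Then $e'\notin F$, and $d_{G'}$ agrees with $d_G$ on subsets of $R$. Suppose that $e'$ leaves a tight cut $W$ of $G'$. Complementing $W$ if necessary, assume that it contains the end of $e$ outside $R$. Since $e'$ leaves $R\setminus W$, we have $d_{G'}(R\setminus W)\ge\lambda+1$ by (\ref{eq:local}). Then (\ref{eq:pos}) gives $d_{G'}(W\setminus R)\le\lambda$. But $e$ leaves $W\setminus R$, and $G'-e$ is $\lambda$-edge-connected, a contradiction. Hence $(F\setminus\{e\})\cup\{e'\}$ is a solution that avoids $e$.
\end{proof}

Each green edge $e\notin F_0$ \emph{belongs to} the chain containing $X_e$. The members of this chain that $e$ leaves form a nonempty interval of the chain, which we call the \emph{span} of $e$.

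\begin{lemma}\label{lem:chain}
Suppose that Rule~\ref{rule:ring} does not apply, and that green edges $e_0,e_1,\dots,e_{4k-2}$ belong to the same chain and have pairwise disjoint spans, in increasing order. Then $\{e_1,e_5,\dots,e_{4k-3}\}$ is a solution.
\end{lemma}
\begin{proof}
Choose $A_i$ in the span of $e_i$, so that $A_0\subsetneq\dots\subsetneq A_{4k-2}$. For $0<i<4k-2$, the edge $e_i$ has one end in $A_i\setminus A_{i-1}$ and the other in $A_{i+1}\setminus A_i$. Let $f=uv$ be an edge of $F_0$ leaving $A_0$, with $u\in A_0$. Every $A_i$ contains $u$ and avoids $v$, and every difference $A_j\setminus A_i$ avoids $U$. We need two claims.

\begin{description}
\item[Claim A:] If $u,v\notin X$ and $i<j$, then $d_H(X\cap(A_j\setminus A_i))\le d_H(X)$.

{\em Proof of Claim A:} The set $X\cup A_j$ is a cut, so (\ref{eq:sub}) gives $d_H(X')\le d_H(X)$ for $X'=X\cap A_j$. The set $A_i\setminus X'$ is a cut, as it contains $u$. So (\ref{eq:pos}) gives $d_H(X'\setminus A_i)\le d_H(X')$.

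\item[Claim B:] Let $0<j<4k-2$, and let $W$ be a tight cut of $H$ that contains $u$ and is left by $e_j$. Then $v\notin W$ and $A_{j-1}\subseteq W$.

{\em Proof of Claim B:} No tight cut $X$ of $H$ with $u,v\notin X$ is left by $e_j$. Otherwise $e_j$ would leave $X\cap(A_{j+1}\setminus A_{j-1})$, and Claim~A would contradict (\ref{eq:local}). Taking $X=V\setminus W$ shows that $v\notin W$. If $A_{j-1}\not\subseteq W$, then by (\ref{eq:pos}) the set $W\setminus A_{j-1}$ is a tight cut. It avoids $u$ and $v$ and is left by $e_j$, a contradiction.
\end{description}

We show by induction that $H_j=H+f-\{e_1,e_5,\dots,e_j\}$ is $\lambda$-edge-connected for $j=1,5,\dots,4k-3$. This suffices, since $H+f$ is a spanning subgraph of $G$. By Claim~B, $f$ leaves every tight cut of $H$ that $e_1$ leaves, which settles $j=1$.

Let $j=i+4$, assume that $H_i$ is $\lambda$-edge-connected, and suppose that $e_j$ leaves a tight cut $X$ of $H_i$. We may assume that $u\notin X$. The cut $A_i$ is tight in $H_i$, and $A_i\setminus X\ne\emptyset$. So by (\ref{eq:pos}) we may replace $X$ with $X\setminus A_i$, which $e_j$ still leaves. Now $e_i$ is the only one of $e_1,e_5,\dots,e_i$ that can leave $X$. Hence
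\[ d_H(X)=\lambda+\varepsilon-\eta, \]
where $\varepsilon=1$ if $e_i$ leaves $X$, $\eta=1$ if $v\in X$, and each is $0$ otherwise.

If $X$ were tight in $H$, Claim~B for $V\setminus X$ would give $\eta=1$ and $\varepsilon=0$, which is impossible. Thus $d_H(X)=\lambda+1$, the edge $e_i$ leaves $X$, and $v\notin X$.

The set $X\cap A_{i+1}$ avoids $U$ and is left by $e_i$, so $d_H(X\cap A_{i+1})\ge\lambda+1$ by (\ref{eq:local}). By (\ref{eq:sub}), the cut $X\cup A_{i+1}$ is tight in $H$. It contains $u$ and is left by $e_j$, so it contains $A_{i+3}$ by Claim~B. Thus $R=A_{i+3}\setminus A_{i+1}$ is a subset of $X$, and $d_H(R)\le\lambda+1$ by Claim~A.

Finally, $e_{i+2}$ lies inside $R$ and $e_{i+1}$ leaves $R$. So $d_G(R)=\lambda+1$ by (\ref{eq:local}), and Rule~\ref{rule:ring} applies, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cover}
Given an instance of \SECS$(m-k)$, in polynomial time we can either find a solution, or obtain an equivalent instance by coloring some green edges black, together with
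\begin{enumerate}
\item a deletion set $F_0$ with $|F_0|<k$, and
\item a laminar family of at most $16k^2$ tight cuts of $G-F_0$, such that every green edge outside $F_0$ leaves one of them.
\end{enumerate}
In the second case at most $16\lambda k^2+k$ edges are green.
\end{theorem}
\begin{proof}
Apply Rule~\ref{rule:black} and compute $F_0$ and $\cL$, stopping if $|F_0|\ge k$. If Rule~\ref{rule:ring} applies, apply it and start again. This happens at most $m$ times.

For each chain, the greedy algorithm for intervals finds pairwise disjoint spans and an equal number of members of the chain that meet all its spans. If this number is at least $4k-1$, Lemma~\ref{lem:chain} gives a solution. Otherwise we take these members from each of the fewer than $4k$ chains. Each of them is left by exactly $\lambda$ edges outside $F_0$, which gives the last assertion.
\end{proof}

\section{FPT algorithm for \ECS($m-k$)}\label{sec:fpt}

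If $\lambda<9k$, Theorem~\ref{thm:cover} leaves only $O(k^3)$ green edges. In this section we give a search algorithm for the remaining case. Until Theorem~\ref{thm:main} we assume that $\lambda\ge 9k$. The number $k$, and with it the meaning of ``small'', stays fixed during the search.

A \emph{state} is a triple $(G,\cZ,\ell)$ such that:
\begin{enumerate}
\item $G$ is a $\lambda$-edge-connected colored graph reduced by Rule~\ref{rule:black}, and $0\le\ell\le k$;
\item $\cZ$ is a cross-free family of small cuts of $G$, closed under complementation;
\item every green edge leaves a member of $\cZ$.
\end{enumerate}
A \emph{solution} of the state is a deletion set of size $\ell$. By a \emph{class} we mean a class induced by $\cZ$, so no green edge lies inside a class. Since $\cZ$ is cross-free,
\begin{equation}\label{eq:side}
\begin{array}{c}
\text{if $Z,Z'\in\cZ$ and $Z'$ separates two vertices of $Z$,}\\
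\text{then $Z'$ or $V\setminus Z'$ is a proper subset of $Z$.}
\end{array}
\end{equation}

We measure a solution $F$ by
\[ \mu(F)=|F|+|V(F)|-c(F), \]
where $c(F)$ is the number of classes that meet $V(F)$. Thus $\ell\le\mu(F)\le 3k$. Removing an edge from $F$ decreases $\mu$, because it does not increase $|V(F)|-c(F)$. Adding to $\cZ$ a cut that separates two vertices of $V(F)$ in the same class also decreases $\mu$.

We now define the \emph{successors} of a state with $\ell\ge1$. For each $Z\in\cZ$, take a separate copy of the state and do the following.

\begin{quote}
\textbf{Step 1:} Color black all edges inside $Z$. Remove from $\cZ$ all proper subsets of $Z$, together with their complements. By (\ref{eq:side}), $Z$ is now a class. Perform Steps 2--4 for every other class $B$. Let $C$ be the set of green edges between $Z$ and $B$, and call the end of such an edge in $B$ its \emph{head}.

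\textbf{Step 2:} Let $\cP$ be the family of small cuts $Y\subseteq V\setminus Z$ such that $Y\not\subseteq B$ and $Y$ contains the heads of at least $4k$ edges of $C$. The \emph{type} of $Y\in\cP$ is the set of inclusion-minimal members of $\cP$ that $Y$ contains.

For $s\in C$, let $Y(s)$ be a member of $\cP$ of least size containing the head of $s$, if there is one. Partition $C$ into \emph{groups} according to the type of $Y(s)$. The edges for which $Y(s)$ is undefined form one further group.

In each group \emph{mark} $36k^3$ edges, or all its edges if it has fewer. Where $Y(s)$ is defined, choose the edges with the largest values of $|Y(s)|$.

\textbf{Step 3:} For each group, each $\Omega\in\{Z,B\}$ and each $\sigma\in\{0,\dots,k-1\}$, consider the inclusion-maximal cuts $X$ subject to $X\subseteq\Omega$ and $d_G(X)\le\lambda+\sigma$. \emph{List} those that are left by at least $9k^2$ marked edges of the group.

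\textbf{Step 4:} For each marked edge $s$, form the successor $(G-s,\cZ,\ell-1)$ and apply Rule~\ref{rule:black} to it. For each listed cut $X$, form the successor $(G,\cZ\cup\{X,V\setminus X\},\ell)$.
\end{quote}

By Lemma~\ref{lem:nested},
\begin{equation}\label{eq:heads}
\begin{array}{c}
\text{two members of $\cP$ are nested if their intersection}\\
\text{contains the heads of at least $k$ edges of $C$.}
\end{array}
\end{equation}
In particular, two members of $\cP$ whose types intersect are nested.

\begin{lemma}\label{lem:count}
A state has $(k+|\cZ|)^{O(1)}$ successors, and they can be computed in polynomial time. Every successor is a state with at most $|\cZ|+2$ cuts. If a successor has a solution, then so does the original state.
\end{lemma}
\begin{proof}
A green edge that leaves a cut removed in Step~1 either lies inside $Z$ and becomes black, or leaves $Z$. A listed cut is small and is contained in a class, so it crosses no member of $\cZ$. A marked edge is green, so its deletion preserves $\lambda$-edge-connectivity by Rule~\ref{rule:black}. Hence every successor is a state. A solution of a successor, together with the deleted edge if there is one, solves the original state. All cuts used in Steps 2 and 3 are small, so they can be found by Lemma~\ref{lem:list}.

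There are at most $|\cZ|(|\cZ|+1)$ choices of $Z$ and $B$. Fix one. Every member of $\cP$ meets $B$ and another class, so it meets both some $Z'\in\cZ$ and $V\setminus Z'$. Suppose that five minimal members of $\cP$ do so for the same $Z'$. By (\ref{eq:heads}), any two of them share the heads of fewer than $k$ edges of $C$. Each contains the heads of at least $4k$ edges of $C$, so none is contained in the union of the other four. This contradicts Lemma~\ref{lem:five}.

Thus $\cP$ has at most $4|\cZ|$ minimal members. The types form a laminar family of nonempty sets of minimal members, so there are at most $8|\cZ|+1$ groups.

Finally, fix a group, $\Omega$ and $\sigma$. No two of the corresponding listed cuts are nested. Every marked edge has exactly one end in $\Omega$, so by Lemma~\ref{lem:nested} fewer than $k$ marked edges leave both of two such cuts. If there were $8k$ such cuts, the group would have at least
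\[ 8k\cdot 9k^2-\binom{8k}{2}k>36k^3 \]
marked edges. Hence fewer than $8k$ cuts are listed for this choice.
\end{proof}

\begin{lemma}\label{lem:progress}
Let $F$ be a solution of a state with $\ell\ge1$. Then some successor has a solution whose measure, in that successor, is less than $\mu(F)$.
\end{lemma}
\begin{proof}
Choose $Z$ of least size among the members of $\cZ$ left by an edge of $F$. No edge of $F$ lies inside $Z$, since by (\ref{eq:side}) it would leave a smaller member. Moreover, no member of $\cZ$ separates two vertices of $V(F)\cap Z$. Otherwise, by (\ref{eq:side}), a smaller member would contain one of them, and an edge of $F$ at that vertex would leave it. Hence Step~1 for $Z$ keeps $F$ a solution and does not change $\mu(F)$. From now on we work in the state obtained after this step.

Let $e=ab$ be an edge of $F$ with $a\in Z$, and let $B$ be the class containing $b$. Consider Steps 2--4 for $Z$ and $B$, and let $M$ be the set of marked edges in the group of $e$. Put $F'=F\setminus\{e\}$ and $G'=G-F'$. Note that $e$ leaves no tight cut of $G'$.

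If some $s\in M$ belongs to $F$, then $F\setminus\{s\}$ solves the successor that deletes $s$. If some $s\in M\setminus F$ leaves no tight cut of $G'$, then $F'$ solves the successor that deletes $s$. In both cases the measure decreases. So we may assume that $M\cap F=\emptyset$ and that every edge of $M$ leaves a tight cut of $G'$. As $e$ is not marked, $|M|=36k^3$.

Every tight cut of $G'$ is small in $G$. If it is left by a green edge, then by Rule~\ref{rule:black} it is also left by an edge of $F'$, and so it meets $V(F')$.

Call a tight cut of $G'$ a \emph{block} if it is left by an edge of $M$ and is inclusion-maximal either among the tight cuts of $G'$ contained in $Z$, or among those contained in $V\setminus Z$. By (\ref{eq:sub}), two intersecting tight cuts on the same side of $Z$ have a tight union. Hence the blocks are pairwise disjoint. Each meets $V(F')$, so there are fewer than $2k$ blocks. No block contains $a$ or $b$, since $e$ would leave it.

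We will need the following claims.

\begin{description}
\item[Claim A:] Fewer than $2k^2$ edges of $M$ leave no block.

{\em Proof of Claim A:} Apply Lemma~\ref{lem:laminar} to $G'$, and let $s\in M$ leave no block. Suppose that $X_s$ does not cross $Z$. Then $X_s$ or its complement is contained in $Z$ or in $V\setminus Z$. A maximal tight cut containing it on that side is left by $s$, and so is a block, a contradiction. Thus $X_s$ crosses $Z$.

Each $X_s$ contains one of the fewer than $2k$ vertices of $V(F')$. The cuts $X_s$ containing a given vertex are pairwise nested. By Lemma~\ref{lem:crossing}, applied in $G'$, they account for fewer than $k$ edges $s$.

\item[Claim B:] If $Y\in\cP$ and $b\notin Y$, then fewer than $k$ edges of $M$ leave $Y$.

{\em Proof of Claim B:} If $Y(e)$ is undefined, then so is $Y(s)$ for all $s\in M$, and no edge of $M$ leaves $Y$. Otherwise $Y(e)$ and the cuts $Y(s)$, $s\in M$, have the same type and are pairwise nested. Since $e$ is not marked, $Y(e)\subseteq Y(s)$ for every $s\in M$. Let $Y^*$ be the largest of these cuts. It contains $b$ and the heads of all edges of $M$.

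Suppose that $k$ edges of $M$ leave $Y$, and let $s$ be one of them. By (\ref{eq:heads}), $Y$ and $Y^*$ are nested, and $b\notin Y$ forces $Y\subseteq Y^*$. So the type of $Y$ is contained in the type of $Y^*$, which is the type of $Y(e)$. Hence $Y$ and $Y(e)$ are nested. As $b\notin Y$, we get $Y\subsetneq Y(e)\subseteq Y(s)$. But $Y$ contains the head of $s$, contrary to the choice of $Y(s)$.

\item[Claim C:] A block $X$ that is left by at least $9k^2$ edges of $M$ is contained in $Z$ or in $B$, and is listed in Step~3.

{\em Proof of Claim C:} If $X$ were contained in neither $Z$ nor $B$, it would be a member of $\cP$ avoiding $b$, contrary to Claim~B. So $X\subseteq\Omega$ for some $\Omega\in\{Z,B\}$.

Let $\sigma=d_G(X)-\lambda$. This is the number of edges of $F'$ leaving $X$, so $0\le\sigma<k$. None of these edges lies inside the class $\Omega$, so they all leave every $X'$ with $X\subseteq X'\subseteq\Omega$. If such an $X'$ has $d_G(X')\le\lambda+\sigma$, it is therefore tight in $G'$, and $X'=X$ because $X$ is a block. Thus $X$ is maximal in the sense of Step~3.
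\end{description}

By Claim~A, more than $36k^3-2k^2\ge 2k\cdot 9k^2$ edges of $M$ leave a block. There are fewer than $2k$ blocks, so some block $X$ is left by at least $9k^2$ of them. By Claim~C, $X$ is listed and is contained in one of the classes $Z$ and $B$.

The cut $X$ contains a vertex of $V(F')$, but not the end of $e$ in that class. So $X$ separates two vertices of $V(F)$ in the same class. Therefore $F$ is a solution of smaller measure in the successor that adds $X$ to $\cZ$.
\end{proof}

\begin{theorem}\label{thm:main}
\SECS$(m-k)$, and hence \ECS$(m-k)$, can be solved deterministically in time $2^{O(k\log k)}(n+m)^{O(1)}$, where $\lambda$ is part of the input and the hidden constants are absolute.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:cover}, and answer {\sc Yes} if it finds a solution. If $\lambda<9k$, then $O(k^3)$ green edges remain, and we try all sets of $k$ of them.

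Now let $\lambda\ge9k$. Let $\cZ$ consist of the cuts given by Theorem~\ref{thm:cover} and their complements. This family is cross-free, and its members are small in $G$ because $|F_0|<k$. For each of the fewer than $2^k$ subsets $F_1\subseteq F_0$, delete $F_1$, color $F_0\setminus F_1$ black and apply Rule~\ref{rule:black}. This gives a state $(G-F_1,\cZ,k-|F_1|)$. The instance has a solution if and only if one of these states does.

From each such state, explore the successors to depth $3k$. Answer {\sc Yes} if a state with $\ell=0$ is reached, and {\sc No} if this never happens. By Lemma~\ref{lem:count}, a {\sc Yes} answer is correct. Conversely, a solution of an initial state has measure at most $3k$, and measures are nonnegative. So by Lemma~\ref{lem:progress}, if a solution exists, a state with $\ell=0$ is reached within $3k$ steps.

Throughout the search $|\cZ|\le 32k^2+6k$. By Lemma~\ref{lem:count}, each state has $k^{O(1)}$ successors, which are computed in polynomial time. The total number of states is therefore $2^{O(k\log k)}$.
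\end{proof}

\begin{cor}
Given a graph $G$, a set $L$ of additional edges, and integers $\lambda$ and $k$, we can decide in time $2^{O(k\log k)}(n+m+|L|)^{O(1)}$ whether $G$ can be made $\lambda$-edge-connected by adding at most $|L|-k$ edges of $L$.
\end{cor}
\begin{proof}
If $G+L$ is not $\lambda$-edge-connected, answer {\sc No}. Otherwise color the edges of $G$ black and those of $L$ green, and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:d}

We have shown that \ECS($m-k$) on undirected graphs is fixed-parameter tractable for unbounded $\lambda$. The dependence on $k$ matches both the bound of \cite{SODA,BMRS} for constant $\lambda$ and the bound of \cite{KT} for adding $k$ links.

Our theorem does not cover edge weights, digraphs or vertex-connectivity. For weights, the obstacle is that Step~2 marks edges by the position of their heads, and a better placed edge may be lighter. For digraphs and vertex-connectivity, the obstacle is Lemma~\ref{lem:nested}, which rests on identity (\ref{eq:pos}) for undirected edge cuts. We do not know whether these variants are fixed-parameter tractable with parameter $k$ alone.

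It is also open whether \ECS($m-k$) with unbounded $\lambda$ admits a polynomial kernel, and whether it can be solved in time $2^{O(k)}(n+m)^{O(1)}$.

\begin{thebibliography}{99}

\bibitem{SODA} J. Bang-Jensen, M. Basavaraju, K.V. Klinkby, P. Misra, M.S. Ramanujan, S. Saurabh, and M. Zehavi, Parameterized algorithms for survivable network design with uniform demands. In {\em SODA 2018}, 2838--2850.

\bibitem{BKMS} J. Bang-Jensen, K.V. Klinkby, P. Misra, and S. Saurabh, A parameterized algorithm for vertex connectivity survivable network design problem with uniform demands. In {\em ESA 2023}, LIPIcs 274, 13:1--13:15.

\bibitem{BFG} M. Basavaraju, F.V. Fomin, P.A. Golovach, P. Misra, M.S. Ramanujan, and S. Saurabh, Parameterized algorithms to preserve connectivity. In {\em ICALP 2014}, Lect. Notes Comput. Sci. 8572, 800--811.

\bibitem{BMRS} M. Basavaraju, P. Misra, M.S. Ramanujan, and S. Saurabh, On finding highly connected spanning subgraphs. arXiv:1701.02853, 2017.

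\bibitem{Bondy} J.A. Bondy, Induced subsets. {\em J. Combin. Theory Ser. B} 12 (1972), 201--202.

\bibitem{CGJMY} R. Crowston, G. Gutin, M. Jones, G. Muciaccia, and A. Yeo, Parameterizations of Test Cover with bounded test sizes. arXiv preprint, September 2012.

\bibitem{book} M. Cygan, F.V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh, {\em Parameterized Algorithms}. Springer, 2015.

\bibitem{GRRW} G. Gutin, M.S. Ramanujan, F. Reidl, and M. Wahlstr\"om, Path-contractions, edge deletions and connectivity preservation. {\em J. Comput. Syst. Sci.} 101 (2019), 1--20.

\bibitem{KV} S. Khuller and U. Vishkin, Biconnectivity approximations and graph carvings. {\em J. ACM} 41 (1994), 214--235.

\bibitem{KT} T. Korhonen and M. Thorup, Connectivity augmentation is fixed-parameter tractable. arXiv:2605.11757, 2026.

\bibitem{MV} D. Marx and L.A. V\'egh, Fixed-parameter algorithms for minimum-cost edge-connectivity augmentation. {\em ACM Trans. Algorithms} 11 (2015), article 27.

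\bibitem{NNI} H. Nagamochi, K. Nishimura, and T. Ibaraki, Computing all small cuts in an undirected network. {\em SIAM J. Discrete Math.} 10 (1997), 469--481.

\bibitem{WGMV} D.P. Williamson, M.X. Goemans, M. Mihail, and V.V. Vazirani, A primal-dual approximation algorithm for generalized Steiner network problems. {\em Combinatorica} 15 (1995), 435--454.

\end{thebibliography}
\end{document}
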